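\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\ve{\varepsilon}
\def\vp{\varphi}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\cE{\mathcal E}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\begin{document}
\title[An error term for toral eigenfunctions]{An error term in the random wave model for toral eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain a power saving in Bourgain's asymptotic formula for the number of nodal domains of deterministic eigenfunctions on the two-dimensional torus. For almost all energies, the relative error is at most $W^{-5/8+\ve}$, where $W$ is the multiplicity. There is a similar bound for arbitrary Fourier coefficients in terms of their angular discrepancy, and both bounds hold in every disc somewhat larger than the wavelength.
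\end{abstract}
\maketitle

\section{Introduction}

The starting point of this Note is Bourgain's paper \cite{B}, which carries the Nazarov--Sodin law for nodal domains over to deterministic eigenfunctions. Let $G$ be the random plane wave, that is, the centered Gaussian field on $\mathbb R^2$ with covariance $J_0(2\pi|y-y'|)$. By \cite{NS1,NS2}, the expected number of its nodal domains contained in a disc of radius $T\to\infty$ is $(\bar\nu+o(1))\pi T^2$, for a constant $\bar\nu>0$.

Let $\mathcal S$ be the set of positive integers which are sums of two squares. Densities, and the words `almost all', will be relative to $\mathcal S$. For $E=\lambda^2\in\mathcal S$, put
$$
\cE=\cE_E=\{\xi\in\mathbb Z^2;\ |\xi|^2=E\},\qquad W=|\cE|,
$$
and write $\xi=\lambda e^{i\psi_\xi}$. With $e(t)=e^{2\pi it}$, the real normalized eigenfunctions on $\mathbb T^2=\mathbb R^2/\mathbb Z^2$ and their spectral measures are
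\be\label{f}
f(x)=\sum_{\xi\in\cE}a_\xi e(x\cdot\xi),\qquad \rho=\sum_{\xi\in\cE}|a_\xi|^2\delta_{\xi/\lambda},
\ee
where $a_{-\xi}=\bar a_\xi$ and $\sum|a_\xi|^2=1$. Denote by $N_f$ the number of nodal domains.

Bourgain proved that $N_f=(\bar\nu+o(1))E$ for almost all $E$, when the $|a_\xi|$ are equal. Buckley and Wigman \cite{BW} allowed $|a_\xi|^2\le W^{-1+o(1)}$ and other limits of $\rho$, the constant then being the one studied in \cite{KW}. Sartori \cite{S} localized their result to discs of radius $\lambda^{-1+o(1)}$. These theorems come without a rate, and we are not aware of any published error term. They rest on moments of fixed or arbitrarily slowly growing order. (Every fixed moment of $f$ has recently been bounded at all energies in \cite{ZZ}.) Quantitative couplings with $G$ are known for \emph{Gaussian} toral eigenfunctions, see \cite{BM,DNPR}.

We will show that for almost all $E$, and all $f$ with equal $|a_\xi|$,
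\be\label{main1}
N_f=\bar\nu E+O\big(E\,W^{-5/8+\ve}\big).
\ee
Since $W=(\log E)^{\frac12\log2+o(1)}$ for almost all $E$, the error is $O(E(\log E)^{-0.216})$. Bourgain also suggested that equidistribution of $\rho$ alone might imply the asymptotic formula. Let $\Delta(f)$ be the discrepancy of $\rho$, i.e.\ the supremum of $|\rho(I)-|I|/2\pi|$ over arcs $I$. Outside a set of energies of upper density at most $\eta$, we prove that \emph{every} eigenfunction satisfies
\be\label{main2}
|N_f-\bar\nu E|\le C(\eta,\ve)\,E\,\Delta(f)^{5/8-\ve}.
\ee
Both estimates persist in all discs of radius at least $\lambda^{-1}\exp((\log E)^{2/5})$.

As in \cite{B}, we look at $f$ on a disc of $r$ wavelengths around a random point. The main step is to couple this ensemble with $G$, with failure probability about $r^2/W$. Thus $r$ may be taken almost as large as $W^{1/2}$. Nodal domains are then sorted by diameter, and each class is compared with its Gaussian counterpart at its own scale. To get an exponent beyond $\frac12$, we add an auxiliary bound on the number of long nodal lines of $G$.

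The arithmetic enters through quantitative forms of Bourgain's two hypotheses, which read roughly as follows.
\begin{itemize}
\item[(D)] The Fourier coefficients of $\rho$ are small in mean square.
\item[(I)] $\cE$ splits in small blocks, and every linear relation with moderate integer coefficients, whatever its length, is a sum of relations within the blocks.
\end{itemize}
They are specified in Section 2 and verified in Section 5, where the precise statements appear (Theorems \ref{T1} and \ref{T2}). What is left open is discussed in the last section.

We write $B(z,r)$ for a disc in the plane and $B_r=B(0,r)$. The number $\ve>0$ is small and fixed, and the constants in $\ll$ and $O(\cdot)$ may depend on it. The constant $C$ in an exponent $C\ve$ is absolute.

\section{Local analysis}

Put $\hat\rho(k)=\sum|a_\xi|^2e^{-ik\psi_\xi}$.

\begin{definition}
Let $\Lambda\ge1$. We say that $f$ has property $D(\Lambda)$ if
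$$
\sum_{k=1}^K|\hat\rho(k)|^2\le K/\Lambda\quad\text{for all integers }1\le K\le\Lambda.
$$
\end{definition}

By positivity of the Fej\'er kernel of order $n=\lfloor\Lambda\rfloor$, this implies
$n\sum|a_\xi|^4\le\sum_{|k|<n}|\hat\rho(k)|^2\le3$. Hence
\be\label{a4}
\sum|a_\xi|^4\le6/\Lambda\quad\text{and}\quad\Lambda\le6W.
\ee

\begin{definition}
We say that $E$ has property $I(H)$ if $W\le(\log E)^{3/8}$ and if, for every integer $L\ge H$, there is a partition of $\cE$ in blocks $\cE^{(b)}=-\cE^{(b)}$ of size at most $\log L$ such that the following holds. For all integers $|c_\xi|\le L$, either every block sum $\sum_{\xi\in\cE^{(b)}}c_\xi\xi$ vanishes, or
$$
\Big|\sum_{\xi\in\cE}c_\xi\xi\Big|\ge\lambda\exp\big(-(\log L)^3(\log E)^{0.39}\big).
$$
\end{definition}

In this section and in Section 4, we assume $D(\Lambda)$ and $I(H)$, with $\Lambda$ large in terms of $H$ and $\ve$. By \eqref{a4}, $\Lambda\le6\log E$, so that $E$ is large too. We use the blocks belonging to $L=\lceil\Lambda^{24}\rceil$.

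Let $x$ be uniformly distributed in $U$, where $U$ is either $\mathbb T^2$ or any disc of radius at least $\lambda^{-1}\exp((\log E)^{2/5})$. The mean of $e(x\cdot\zeta)$ over a disc of radius $t$ is $O(1/(t|\zeta|))$. Therefore, if $|c_\xi|\le L$ and some block sum is nonzero,
\be\label{char}
\E\,e\Big(x\cdot\sum c_\xi\xi\Big)\ll\exp\big(-\tfrac12(\log E)^{2/5}\big).
\ee

We expand in the functions, written in polar coordinates $y=|y|e^{i\theta}$,
$$
u_n(y)=J_n(2\pi|y|)e^{in\theta}=\frac{i^{-n}}{2\pi}\int_0^{2\pi}e(y_1\cos\psi+y_2\sin\psi)e^{in\psi}d\psi.
$$
They are bounded in $C^2(\mathbb R^2)$, uniformly in $n$. Moving $\psi$ to $\psi\pm i$ gives
\be\label{un}
|u_n(y)|\le e^{13|y|-|n|}\qquad(y\in\mathbb C^2).
\ee
We have
$$
f\Big(x+\frac y\lambda\Big)=\sum_nX_nu_n(y),\qquad X_n=\sum_{\xi\in\cE}a_\xi e(x\cdot\xi)\,i^ne^{-in\psi_\xi}.
$$
Likewise $G=\sum g_nu_n$, where $g_0,g_1,\dots$ are independent standard Gaussians, $g_0$ real and the others complex, and $g_{-n}=(-1)^n\bar g_n$. From \eqref{char}, $\E|X_n|^2\le2$. Thus, outside an event of probability $O(\Lambda^{-2})$,
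\be\label{tame}
|X_n|\le\Lambda(1+|n|)\quad\text{for all }n,
\ee
and the same is true for $(g_n)$.

Fix $1\le K\le\Lambda/2$. The vector $X=(X_n)_{|n|\le K}$ lies in the real Euclidean space
$$
V_K=\{v\in\mathbb C^{2K+1};\ v_{-n}=(-1)^n\bar v_n\},
$$
on which rotations of the plane act by $v_n\mapsto e^{in\alpha}v_n$. The vector $(g_n)_{|n|\le K}$ is standard Gaussian in $V_K$. Let $Z$ be an independent standard Gaussian vector, put $\kappa=\Lambda^{-10}$, and for a Borel function $|\phi|\le1$ on $V_K$ define
$$
\tilde\phi(v)=\E\,\phi\big(\sqrt{1-\kappa^2}\,v+\kappa Z\big).
$$
This function is $\kappa^{-1}$-Lipschitz. Write $X=\sum_bX^{(b)}(x)$ according to the blocks, and set
$$
Y=\sum_bY_b,\qquad Y_b=X^{(b)}(x_b),
$$
with independent uniform points $x_b\in\mathbb T^2$.

\begin{lemma}\label{L1}
$|\E\tilde\phi(X)-\E\tilde\phi(Y)|\ll\Lambda^{-1}$.
\end{lemma}

\begin{proof}
Select one point in each pair $\pm\xi$, and view $X=X(\vartheta)$ as a function of the $W/2$ phases $\vartheta_\xi=x\cdot\xi$. Let $\omega_\xi\in\mathbb R/\mathbb Z$ be independent, with the Fej\'er kernel of order $L$ as density, so that $\E e(\omega_\xi)=\mu:=1-1/L$. For fixed $\vartheta$, the vector $\mu^{-1}X(\vartheta+\omega)$ has mean $X(\vartheta)$ and total variance $O(K/L)$. Hence
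$$
\Psi(\vartheta)=\E_\omega\,\tilde\phi\big(\mu^{-1}X(\vartheta+\omega)\big)
$$
differs from $\tilde\phi(X(\vartheta))$ by $O(\kappa^{-1}\sqrt{K/L})=O(\Lambda^{-1})$, uniformly in $\vartheta$.

Now $\Psi$ is a trigonometric polynomial of degree less than $L$ in each variable, with coefficients bounded by $1$. A character whose block sums all vanish has mean $1$ in both models. Any other character has mean $0$ in the model $Y$, and satisfies \eqref{char} in the model $X$. There are at most $(2L)^W\le\exp((\log E)^{0.39})$ characters, and the lemma follows.
\end{proof}

The next lemma uses Stein's method for eigenfunctions as in \cite{M}, the semigroup estimate underlying \cite{LNP}, and a convolution identity in the manner of Bergstr\"om \cite{Be}.

\begin{lemma}\label{L2}
If $\phi$ is rotation invariant, then
$$
|\E\tilde\phi(Y)-\E\phi(Z)|\ll K^2\Lambda^{-1}(\log\Lambda)^5.
$$
\end{lemma}

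\begin{proof}
Put $\delta=K^2\Lambda^{-1}(\log\Lambda)^3$, which we may assume small. Matrix norms are Hilbert--Schmidt norms. In the standard basis of $V_K\otimes\mathbb C=\mathbb C^{2K+1}$, the covariance $\Gamma$ of $Y$ has entries $i^{n-m}\hat\rho(n-m)$. Thus $\Gamma-I$ has zero diagonal, and $\|\Gamma-I\|^2\ll\delta$ by $D(\Lambda)$.

Since $X^{(b)}$ is an eigenfunction, integration by parts in $x_b$ gives, for smooth $u$,
\be\label{stein}
\E\,[Y_b\cdot\nabla u(Y_b)]=\E\langle\tau_b,\nabla^2u(Y_b)\rangle,\qquad
\tau_b=\frac1{4\pi^2E}\sum_{j=1}^2\partial_jY_b\otimes\partial_jY_b.
\ee
In particular $\E\tau_b$ is the covariance $\Gamma_b$ of $Y_b$. Both $|Y_b|^2$ and $\|\tau_b\|$ are at most $t_b=(2K+1)(\sum_{\cE^{(b)}}|a_\xi|)^2$, and $\sum t_b^2\ll\delta$ by H\"older's inequality and \eqref{a4}. Moreover, $Y_b$ is symmetric. Indeed, all $\xi\in\cE$ are divisible by exactly the same power of $1+i$, so some character of $\mathbb Z^2$ equals $-1$ on $\cE$.

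Averaging over signs, we find a choice with $\|\sum\pm\Gamma_b\|^2\le\sum\|\Gamma_b\|^2\ll\delta$. This splits $Y=Y'+Y''$ in independent halves, whose covariances $\Gamma',\Gamma''$ are within $O(\sqrt\delta)$ of $\frac12I$. If $\tau'$ is the sum of the $\tau_b$ in the first half, independence gives $\E\|2\tau'-I\|^2\ll\delta$. Let $\gamma$ be the law of $Z/\sqrt2$ and $\beta'$ the law of $\sqrt{1-\kappa^2}\,Y'+\kappa Z/\sqrt2$. Define $\beta''$ in the same way.

We first bound $\beta'-\gamma$ in total variation. Let $|h|\le1$ and let $P_t$ be the Ornstein--Uhlenbeck semigroup. From
$$
\nabla^2P_th(v)=\frac1{e^{2t}-1}\,\E\big[(Z\otimes Z-I)\,h\big(e^{-t}v+\sqrt{1-e^{-2t}}Z\big)\big]
$$
we get $\|\nabla^2P_th\|\le\sqrt2/(e^{2t}-1)$. By \eqref{stein},
$$
\frac d{dt}\E P_th(\sqrt2Y')=\E\langle I-2\tau',\nabla^2P_th(\sqrt2Y')\rangle\ll\frac{\sqrt\delta}{e^{2t}-1}.
$$
Integrating over the range $1-e^{-2t}\ge\kappa^2$ shows that $\beta'-\gamma$ has total variation $O(\sqrt\delta\log\Lambda)$. The same holds for $\beta''-\gamma$.

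We have to integrate $\phi$ against
$$
\beta'*\beta''-\gamma*\gamma=(\beta'-\gamma)*\gamma+(\beta''-\gamma)*\gamma+(\beta'-\gamma)*(\beta''-\gamma).
$$
The last term contributes $O(\delta\log^2\Lambda)$. In the first two, note that the fourth directional derivatives of $\phi*\gamma$ are bounded by an absolute constant. Replace the $Y_b$ one at a time by Gaussian vectors with the same covariance. Three moments agree, so by Taylor's formula the total cost is $O(\sum t_b^2)=O(\delta)$. This turns $\beta'*\gamma$ into the Gaussian law with covariance $I+A'$, where $A'=(1-\kappa^2)(\Gamma'-\frac12I)$, and similarly for $\beta''*\gamma$.

Let $p_t$ be the Gaussian density with covariance $I+tA'$, $0\le t\le1$. If $\sigma_j$ are the eigenvalues of $A'(I+tA')^{-1}$, then in standardized coordinates $z_j$
$$
\frac{\partial_t^2p_t}{p_t}=\frac14\Big(\sum\sigma_j(z_j^2-1)\Big)^2+\sum\sigma_j^2\Big(\frac12-z_j^2\Big).
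$$
Thus $\|\partial_t^2p_t\|_1\ll\|A'\|^2\ll\delta$. The first two terms therefore contribute
$$
\tfrac12\langle A'+A'',M\rangle+O(\delta),\qquad M=\E[(Z\otimes Z-I)\phi(Z)].
$$
The matrix $M$ commutes with rotations, hence is diagonal, while $A'+A''$ is a multiple of $\Gamma-I$. The scalar product vanishes, which proves the lemma.
\end{proof}

Let $\alpha$ be a uniform angle, independent of $x$, and put
\be\label{F}
F(y)=f(x+\lambda^{-1}e^{i\alpha}y).
\ee
Given $\log^2\Lambda\le r\le\Lambda^{1/2}$, take $K=\lceil100r\rceil$. Apply Lemmas \ref{L1} and \ref{L2} to the rotation average of an arbitrary $\phi$. It follows that
$$
\sqrt{1-\kappa^2}\,(e^{in\alpha}X_n)_{|n|\le K}+\kappa Z
$$
is within $O(r^2\Lambda^{-1}\log^5\Lambda)$ of $(g_n)_{|n|\le K}$ in total variation. We may couple the two vectors so that they agree outside an event of this probability.

Discarding a further event of probability $O(\Lambda^{-1})$, we have $|X|,|Z|\le\Lambda$, and \eqref{tame} for both fields. The terms $|n|\le K$ of $F-G$ are then $O(\sqrt K\kappa\Lambda)$ in $C^1$. By \eqref{un} and Cauchy's estimate, the other terms add up to $O(\Lambda e^{-30r})$ in $C^1(B_{5r})$. We have obtained

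\begin{proposition}\label{P1}
For $\log^2\Lambda\le r\le\Lambda^{1/2}$, the fields $F$ and $G$ can be coupled so that
$$
\P\Big[\max_{B_{5r}}\big(|F-G|+|\nabla(F-G)|\big)>\Lambda^{-5}\Big]\ll r^2\Lambda^{-1}(\log\Lambda)^5.
$$
\end{proposition}

\section{Long nodal lines of the random wave}

This section concerns $G$ only. We begin with a form of the stability principle of \cite{NS1}.

\begin{lemma}\label{L3}
Let $F_0,F_1$ be smooth on a bounded open set $O$, with $|F_0|+|\nabla F_0|>0$ and
$$
|F_1-F_0|+|\nabla(F_1-F_0)|\le\eta\,(|F_0|+|\nabla F_0|),\qquad\eta\le\tfrac1{20}.
$$
There is a diffeomorphism $\vp$ of $\mathbb R^2$, moving points by at most $2\eta$, such that $\operatorname{sgn}F_1\circ\vp=\operatorname{sgn}F_0$ at all points at distance at least $1$ from $\mathbb R^2\setminus O$.
\end{lemma}

\begin{proof}
Put $F_t=F_0+t(F_1-F_0)$. The vector field
$$
-\frac{(F_1-F_0)\nabla F_t}{F_t^2+|\nabla F_t|^2}
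$$
has length at most $2\eta$. Cut it off smoothly within distance $\frac12$ of $\partial O$, and let $\vp$ be its time-one map. Along the trajectories in question, $w(t)=F_t(y(t))$ satisfies $|w'|\le2\eta|w|$, and so keeps its sign.
\end{proof}

By \eqref{un} and Jensen's formula, $\|G\|_{C^2(B_2)}$ and the number of zeros of $G$ on a unit segment have finite moments of all orders. Integrating over horizontal and vertical segments, we see that so does the nodal length in a unit square. Next, let
$$
m(z)=\min_{B(z,1)}(|G|+|\nabla G|).
$$
If $m(0)\le\eta\le1$ and $\|G\|_{C^2(B_2)}\le\eta^{-\ve/2}$, then $|G|+|\nabla G|\ll\eta$ on a disc of radius $\eta^{1+\ve/2}$. The part of $B_2$ where this inequality holds has expected area $O(\eta^3)$. Hence
\be\label{small}
\P[m(z)\le\eta]\ll\eta^{1-\ve}.
\ee
In particular, the nodal set is almost surely a smooth curve.

Let $\mathcal H$ be the Cameron--Martin space of $G$. It consists of the real functions $h=\sum v_nu_n$ with $\|h\|^2=\sum|v_n|^2<\infty$. Its norm is translation invariant, and $h(z)=\langle h,k_z\rangle$ with $\langle k_z,k_{z'}\rangle=J_0(2\pi|z-z'|)$. Put $M_h(z)=\max_{B(z,1)}(|h|+|\nabla h|)$. We use the interior elliptic estimate and the classical trace inequality
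\be\label{trace}
M_h(z)^2\ll\int_{B_2}h(z+y)^2dy,\qquad\int_{B_T}h^2\ll T\|h\|^2.
\ee
Let $\mathcal Z=\mathbb Z^2\cap B_{10s}$.

\begin{lemma}\label{L4}
With probability tending to $1$ as $s\to\infty$, all $h\in\mathcal H$ satisfy
$$
\#\{z\in\mathcal Z;\ m(z)\le M_h(z)\}\le s^{3/2+C\ve}(1+\|h\|^2).
$$
\end{lemma}

\begin{proof}
By \eqref{small}, with probability tending to $1$ there are at most $s^{3/2+\ve}$ points with $m(z)\le s^{-1/2}$. By \eqref{trace}, there are $O(s\|h\|^2)$ points with $M_h(z)>1$. We claim that, with probability tending to $1$,
\be\label{MT}
\sum_{z\in\mathcal Z,\ m(z)\le\eta}h(z)^2\le\eta s^{1+C\ve}\|h\|^2
\ee
for all $h$ and all dyadic $\eta\in[s^{-1/2},1]$. Applying this to the translates of $h$ and using \eqref{trace}, we may replace $h(z)$ by $M_h(z)$. The number of points with $\eta/2<m(z)\le\min(\eta,M_h(z))$ is then $O(\eta^{-1}s^{1+C\ve}\|h\|^2)$, and the lemma follows.

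To prove the claim, take $K=\lceil\log^2s\rceil$, and let $Z_z\in V_K$ be the coefficient vector of $G(z+\cdot)$. Compute $m(z)$ from the expansion truncated at $K$, and let $v(Z_z)$ be the indicator of the event that the result is at most $2\eta$. By \eqref{un}, truncation changes $m(z)$ by at most $s^{-1}$, except with probability $O(s^{-4})$. So it suffices to bound $\sum v(Z_z)h(z)^2$, and $p=\E v\ll\eta s^\ve$. Note that $v$ is an even function.

Split $\mathcal Z$ in residue classes modulo $\lceil s^\ve\rceil$. Summing over one class, consider the operator
$$
\mathsf A=\sum_z\big(v(Z_z)-p\big)\,k_z\otimes k_z.
$$
Since $p\sum_{\mathcal Z}h(z)^2\ll ps\|h\|^2$, the claim will follow from Markov's inequality and a union bound, once we show that
\be\label{tr4}
\E\tr\mathsf A^4=\sum_{z_1,\dots,z_4}\E\prod_{j=1}^4\big(v(Z_{z_j})-p\big)\prod_{j=1}^4J_0(2\pi|z_j-z_{j+1}|)\ll s^{C\ve}(\eta s)^4,
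\ee
where $z_5=z_1$.

Let $w_1,\dots,w_l$ be the distinct points among the $z_j$, with multiplicities $e_i$. The case $l=1$ contributes $O(ps^2)$. For $l\ge2$, let $d_i\ge s^\ve$ be the distance from $w_i$ to the nearest other point. The entries of the cross-covariance of $Z_w$ and $Z_{w'}$ have modulus $|J_n(2\pi|w-w'|)|\ll K|w-w'|^{-1/2}$, with $|n|\le2K$. So the cross-covariance of $Z_{w_i}$ and $Z_{w_j}$ has operator norm at most $\frac14\sigma_i\sigma_j$, where $\sigma_i^2=CK^2d_i^{-1/2}=o(1)$. Subtracting $(1-\sigma_i^2)I$ from the diagonal blocks therefore leaves the joint covariance positive semidefinite. Thus, in law,
$$
Z_{w_i}=\sigma_iZ_i'+\sqrt{1-\sigma_i^2}\,Z_i'',
$$
where all vectors are standard Gaussian, and the $Z_i''$ are independent of each other and of the $Z_i'$.

Let $T_\sigma$ be the operator multiplying Hermite polynomials of degree $q$ by $\sigma^q$. Integrating out the $Z_i''$ and applying H\"older's inequality bounds the expectation in \eqref{tr4} by $\prod_i\|T_{\sigma_i}(v-p)^{e_i}\|_4$. By Nelson's theorem \cite{N}, there is $c=c(\ve)>0$ such that $T_c$ is a contraction from $L^{1+\ve}$ to $L^2$ and from $L^2$ to $L^4$. Writing $T_\sigma=T_cT_{\sigma/c^2}T_c$, we find that each factor is $O(\eta s^{C\ve})$. When $e_i=1$ we gain a further $O(\sigma_i^2)$, because $v-p$ is even and has mean zero. The term in \eqref{tr4} is therefore
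\be\label{term}
\ll s^{C\ve}\eta^l\prod_{e_i=1}d_i^{-1/2}\prod_{z_j\ne z_{j+1}}|z_j-z_{j+1}|^{-1/2}.
\ee

It remains to sum the two products in \eqref{term}. For $l=2$ we get $O(s^3)$. For $l=3$ they are at most $a^{-3/2}b^{-1}$, where $a\le b$ are the two smallest mutual distances, and we get $O(s^{7/2})$. For $l=4$ they are at most $\prod d_i^{-1}$. Join each point to its nearest neighbor, breaking ties by a fixed ordering of the pairs. Each component is a tree with one edge doubled. In the sum, a root contributes $O(s^2)$, a doubled edge $O(\log s)$ and a simple edge $O(s)$, which gives $O(s^4\log^2s)$. As $\eta\ge s^{-1/2}$, this proves \eqref{tr4}.
\end{proof}

Let $Q_s$ be the largest number of nodal arcs, with disjoint interiors, which lie in $[-5s,5s]\times[-4s,4s]$ and join its two short sides. The use of isoperimetry in the next proof follows \cite{NS1}.

\begin{lemma}\label{L5}
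For every $q<\infty$, $\|Q_s\|_q\ll_q(1+s)^{3/4+C\ve}$.
\end{lemma}

\begin{proof}
Counting zeros on the middle segment gives $\|Q_s\|_{2q}\ll_q1+s$. Hence it suffices to show that, for fixed $A$ and large $s$, the inequality $\P[Q_s\ge n]\ge s^{-A}$ forces $n\le s^{3/4+C\ve}$.

Let $\mathcal A_0$ be the event that $Q_s\ge n$ and that each edge of the lattice $\mathbb Z^2$ in $B_{10s}$ carries at most $s^\ve$ zeros. It has probability at least $\frac12s^{-A}$, and so does its image $\mathcal A_1$ under rotation by $\pi/2$. By the Gaussian isoperimetric inequality \cite{Bo}, with probability at least $\frac9{10}$ the field $G$ is within $\mathcal H$-distance $O_A(\sqrt{\log s})$ of both events. Fix such a sample which also satisfies Lemma \ref{L4}, and write $F_j=G+h_j\in\mathcal A_j$.

Call $z\in\mathcal Z$ bad if $m(z)\le100\max_jM_{h_j}(z)$. There are at most $s^{3/2+C\ve}$ bad points. Lemma \ref{L3} applies with $\eta=\frac1{20}$ on the set of points of $(-6s,6s)^2$ at distance more than $1$ from all bad points. Let $\vp$ be the resulting map.

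Take one of the $n$ horizontal arcs $\gamma_0$ of $F_0$ and one of the $n$ vertical arcs $\gamma_1$ of $F_1$. The two rectangles form a cross, so $\gamma_0$ meets $\vp^{-1}\gamma_1$, and does so only at interior points of both arcs. Near an intersection point at distance more than $2$ from all bad points, both arcs lie in the smooth curve $\{F_0=0\}$, and hence coincide. If all intersection points were of this kind, the intersection would be open and closed in $\gamma_0$, and would contain its endpoints. Therefore $\gamma_0$ and $\gamma_1$ both enter a square $z+(-3,3)^2$ with $z$ bad.

At most $24s^\ve$ arcs of each family cross the boundary of such a square. Consequently $n^2\le(24s^\ve)^2s^{3/2+C\ve}$.
\end{proof}

Let $A_r$ be the number of nodal arcs of $G$ which cross the annulus $r\le|y|\le2r$. We pass from rectangles to annuli by subdividing arcs, an idea familiar from \cite{AB}.

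\begin{proposition}\label{P2}
For $r\ge1$ and every $q<\infty$, $\|A_r\|_q\ll_qr^{3/4+\ve}$.
\end{proposition}

\begin{proof}
Denote by $d(\gamma)$ the distance between the endpoints of an arc $\gamma$. Call $\gamma$ thin if it lies in a strip of width $\frac34d(\gamma)$ parallel to its chord. An arc that is not thin contains two points whose heights above the chord differ by more than $\frac34d(\gamma)$. Cut it at these points. Considering separately the increments along and across the chord, we find that the (at most) three pieces satisfy
$$
\sum d(\gamma_i)^2\ge\Big(\frac13+\frac32\cdot\frac9{16}\Big)d(\gamma)^2>\frac76\,d(\gamma)^2.
$$

Start with the $A_r$ crossing arcs, and keep cutting any arc with $d\ge1$ that is not thin. Each cut increases $\sum d^2$ by at least $\frac16$, and the total length is finite, so the process stops. At the end $\sum d^2\ge r^2A_r$.

The arcs with $d<1$ contribute at most the nodal length in $B_{2r}$, whose $L^q$-norm is $O_q(r^2)$. A thin arc with $s\le d<2s$ crosses a $d\times\frac34d$ rectangle lengthwise. Since $\frac43>\frac54$, it also crosses lengthwise a member of a fixed family of $O(r^2/s^2)$ rectangles, of size comparable to $s$ and with sides in the ratio $5:4$. By Lemma \ref{L5} and the Euclidean invariance of $G$, these arcs contribute $O_q(r^2s^{3/4+C\ve})$ in $L^q$. Sum over dyadic $s\le4r$ and rename $\ve$.
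\end{proof}

\section{Counting the nodal domains}

We return to the field \eqref{F}. By the Faber--Krahn inequality, the nodal domains of $F$ and $G$ have area $\gg1$, and those of $f$ on $\mathbb T^2$ have area $\gg E^{-1}$. All our estimates are uniform in the center of $U$. Hence, conditioning on $\alpha$, any bound for a rotation invariant functional of $F$ also holds for $F(z+\cdot)$, for each fixed $z$.

Let $\log^2\Lambda\le r\le\Lambda^{1/2}$. By \eqref{small}, $|G|+|\nabla G|\ge\Lambda^{-4}$ on $B_{5r}$, except with probability $O(\Lambda^{-2})$. Combining Proposition \ref{P1} with Lemma \ref{L3}, we obtain an event $\mathcal B_r$ with
\be\label{bad}
\P[\mathcal B_r]\ll r^2\Lambda^{-1}\log^5\Lambda,
\ee
outside which there is a diffeomorphism $\vp$ such that
\be\label{match}
\operatorname{sgn}F\circ\vp=\operatorname{sgn}G\ \text{ on }B_{4r},\qquad|\vp(y)-y|\le2/\Lambda.
\ee

We must limit the number of large domains on $\mathcal B_r$. Let $n_r$ be the number of nodal domains of $F$ that meet $B_r$ and are not contained in $B_{3r}$. Write $n_r(z)$ for the same count around $z$.

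\begin{lemma}\label{L6}
For $\log^2\Lambda\le r\le\Lambda^{1/2}$ and any event $\mathcal B$,
$$
\E\big[\mathbf 1_{\mathcal B}\min(n_r,r^2)\big]\ll\Lambda^{2\ve}r^{3/4}\big(\P[\mathcal B]+r^2/\Lambda\big).
$$
The same holds with $G$ in place of $F$.
\end{lemma}

\begin{proof}
Almost surely, the nodal lines of $G$ are transverse to the boundary of the annulus $\frac54r\le|y|\le\frac52r$. The crossing arcs cut the annulus in $\max(1,A_{5r/4})$ regions. Any other nodal curve either separates the two circles, or cuts off a part which no crossing path in $\{G\ne0\}$ can enter. So at most $\max(1,A_{5r/4})$ components of $\{G\ne0\}$ in the annulus cross it. This bounds $n_r$ for $G$, and the last assertion follows from Proposition \ref{P2}. It also bounds $n_r$ for $F$ when \eqref{match} holds. Thus, with $t_r=\Lambda^\ve r^{3/4}$,
\be\label{tail1}
\P[n_r>t_r]\ll r^2\Lambda^{-1}\log^5\Lambda.
\ee

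We also need a cruder bound which fails more rarely. Proposition \ref{P1} at the scale $\log^2\Lambda$ gives $\P[|F(z)|<\Lambda^{-1}]\ll\Lambda^{-1}\log^9\Lambda$ for each $z$. We apply this at the midpoints of the sides of $[-2r,2r]^2$. Under \eqref{tame}, $|F(y)|\ll\Lambda e^{13|y|}$ on $\mathbb C^2$, so that Jensen's formula leaves $O(r)$ zeros on the boundary of this square. Every domain counted by $n_r$ meets that boundary. Hence, for an absolute constant $C_0$,
\be\label{tail2}
\P[n_r>C_0r]\ll\Lambda^{-1}\log^9\Lambda.
\ee

Let $q_r$ be the supremum, over all translates of $U$, of $\E[\min(n_r,r^2)\mathbf 1_{n_r>t_r}]$. It suffices to show that
\be\label{qr}
q_r\ll\Lambda^{-1+2\ve}r^{11/4}.
\ee
For $r\le\Lambda^{\ve/2}$ this follows from \eqref{tail2}. For larger $r$, put $s=r/\ell$ with a large absolute constant $\ell$. A domain counted by $n_r$ is counted by $n_s(z)$ for $\gg\ell$ of the $O(\ell^2)$ points $z\in s\mathbb Z^2\cap B_{4r}$. Hence $n_r\le C\ell^{-1}\sum_zn_s(z)$. Set aside the event that some $n_s(z)$ exceeds $s^2$, and separate the terms with $n_s(z)\le t_s$ from the others. This gives, with $C$ absolute,
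$$
q_r\le C\ell\,q_s+C\ell\,t_s\,\P[n_r>t_r]+r^2\sum_z\P[n_s(z)>s^2],
$$
the probabilities being maximized over translates of $U$. By \eqref{tail1} and \eqref{tail2}, the last two terms are $O(\Lambda^{-1+2\ve}r^{11/4})$. Choosing $\ell$ with $C\ell\le\frac12\ell^2$, we obtain \eqref{qr} by induction.
\end{proof}

Let $r_j=30\cdot2^j\log^2\Lambda$ for $0\le j\le J$, where $R=r_J\in(\frac12\Lambda^{1/2},\Lambda^{1/2}]$. Let $\chi$ equal $1$ on $[0,\frac12]$, vanish on $[1,\infty)$, and be linear in between. Put
$$
\chi_0(d)=\chi(d/r_0),\qquad\chi_j(d)=\chi(d/r_j)-\chi(d/r_{j-1})\quad(j\ge1).
$$
For a bounded set $\Omega$, denote by
$$
c(\Omega)=\frac1\pi\int_{S^1}\Big(\sup_{y\in\Omega}y\cdot\omega\Big)\,\omega\,d\omega
$$
its Steiner point. It lies in the closed convex hull of $\Omega$, is equivariant under isometries, and is Lipschitz for the Hausdorff distance. With $w(y)=\frac3\pi(1-|y|)_+$, which has integral $1$, define the rotation invariant functionals
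$$
\Phi_j(F)=r_j^{-2}\sum_\Omega\chi_j(\diam\Omega)\,w\big(c(\Omega)/r_j\big),
$$
the sum being over the bounded nodal domains of $F$.

Only domains contained in $B_{2r_j}$ contribute, so $\Phi_j\ll1$. Under \eqref{match} with $r=r_j$, the map $\vp$ matches these domains for the two fields, and $|\Phi_j(F)-\Phi_j(G)|\ll\Lambda^{-1}$. For $j\ge1$ the contributing domains have diameter at least $r_j/4$, so that
$$
\Phi_j\ll r_j^{-2}\sum_z\min\big(n_{r_j/30}(z),r_j^2\big)
$$
with $O(1)$ fixed points $z$. Apply Lemma \ref{L6} to the event $\mathcal B_{r_j}$ when $j\ge1$, and use \eqref{bad} directly when $j=0$. The result is
\be\label{comp}
|\E\Phi_j(F)-\E\Phi_j(G)|\ll\Lambda^{-1+3\ve}r_j^{3/4}.
\ee

Assume now that $U$ is $\mathbb T^2$ or has radius at most $\frac14$, and let $N_f(U)$ be the number of nodal domains of $f$ contained in $U$. We measure the diameter of a domain on its lift to the plane. Integrating over $x$, we see that
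$$
E|U|\sum_j\E\Phi_j(F)=\sum_{\Omega\subset U}\chi\Big(\frac{\lambda\diam\Omega}R\Big)+O\big(E|U|\Lambda^{-1}\big).
$$
Indeed, the two sides differ only through domains lying within $3R/\lambda$ of $\partial U$, and these are counted by their area.

The sum on the right differs from $N_f(U)$ by at most the number $N^*$ of domains in $U$ with diameter exceeding $R/(2\lambda)$. Take $r=R/30$, and let $U^+$ be the $r/\lambda$-neighborhood of $U$. Summing over these large domains,
$$
N^*=\frac E{\pi r^2}\int_{U^+}\sum_\Omega\frac{|\Omega\cap B(x,r/\lambda)|}{|\Omega|}\,dx.
$$
The integrand is $O(\min(n_r,r^2))$. Lemma \ref{L6}, applied on $U^+$, gives $N^*\ll E|U|\Lambda^{2\ve}R^{-5/4}$. Thus
\be\label{Nf}
\frac{N_f(U)}{E|U|}=\sum_j\E\Phi_j(F)+O\big(\Lambda^{2\ve}R^{-5/4}\big).
\ee
The same computation for $G$ on $B_T$, on taking expectations and letting $T\to\infty$, yields
\be\label{nu}
\bar\nu=\sum_j\E\Phi_j(G)+O\big(\Lambda^{2\ve}R^{-5/4}\big).
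\ee
Now subtract \eqref{nu} from \eqref{Nf} and use \eqref{comp}. Both $R^{3/4}\Lambda^{-1}$ and $R^{-5/4}$ are $O(\Lambda^{-5/8})$. For bounded $\Lambda$ there is nothing to prove, since $N_f(U)\ll E|U|$.

Call $U$ \emph{admissible} if it is $\mathbb T^2$, or a disc of radius between $\lambda^{-1}\exp((\log E)^{2/5})$ and $\frac14$. We have established

\begin{proposition}\label{P3}
If $E$ has property $I(H)$ and $f$ has property $D(\Lambda)$, then for every admissible $U$ and every $\ve>0$,
$$
\Big|\frac{N_f(U)}{E|U|}-\bar\nu\Big|\le C(H,\ve)\,\Lambda^{-5/8+\ve}.
$$
\end{proposition}

\section{The arithmetic hypotheses}

We use Landau's estimate $|\mathcal S\cap[1,T]|\asymp T/\sqrt{\log2T}$, and the following consequence of \cite[Theorem 01]{HT}. If $g$ is multiplicative and $0\le g(p^e)\le e+1$, then
\be\label{HT}
\sum_{n\le T}g(n)\ll\frac T{\log T}\exp\Big(\sum_{p\le T}\frac{g(p)}p\Big).
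\ee
From now on $p$ denotes a prime $\equiv1\pmod4$, and $p=\pi_p\bar\pi_p$ with $\pi_p=\sqrt p\,e^{i\theta_p}$. If $n$ is a product of such primes, Landau's estimate shows that the proportion of multiples of $n$ in $\mathcal S\cap[1,T]$ is
\be\label{mult}
\ll n^{-1}\sqrt{\log2n},
\ee
uniformly in $T$. In the next proof, relations are excluded one prime at a time, following the idea of Bombieri and Bourgain \cite{BB}.

\begin{lemma}\label{L7}
The upper density of the energies without property $I(H)$ tends to $0$ as $H\to\infty$.
\end{lemma}

\begin{proof}
Let $E(t)$ be the largest divisor of $E$ composed of primes $p\le t$, so that $|\cE_{E(t)}|=4\tau(E(t))$ with $\tau$ the divisor function. Let $\Sigma(m,L)$ be the set of sums $\sum_{\zeta\in\cE_m}c_\zeta\zeta$ with integers $|c_\zeta|\le L$. Put $y_0=\exp(\log^2H)$ and $w_t=(\log t)^{3/8}$. We impose three conditions on $E$.
\begin{itemize}
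\item[(a)] $|\cE_{E(t)}|\le w_t$ for all $t\ge y_0$.
\item[(b)] No square $p^2$ with $p>y_0$ divides $E$.
\item[(c)] If $p\mid E$, $p>y_0$, $2\le L\le\exp\sqrt{\log p}$ and $A,B\in\Sigma(E(p-1),L)$, then
$$
|A\pi_p+B\bar\pi_p|\ge L^{-8w_p}\sqrt p\,\max(|A|,|B|).
$$
\end{itemize}

By \eqref{HT}, the mean of $\tau(E(t))^{1/10}$ over $\mathcal S\cap[1,T]$ is $O((\log t)^{0.036})$, since $\frac12(2^{1/10}-1)<0.036$. If (a) fails for some $t$ with $2^{j-1}\le\log t\le2^j$, then $\tau(E(\exp2^j))^{1/10}\gg2^{0.0375j}$. This happens for a proportion $O(2^{-0.0015j})$, which is summable in $j$. Condition (b) is settled by \eqref{mult}.

Suppose that (a) holds and that (c) fails at a prime $p\in(P,2P]$. Put $w=w_{2P}$. Then $m=E(p-1)$ has no prime factor above $2P$, and $|\cE_m|\le w$. In particular $\log m\le w\log2P$. Given $m$ and $L$, there are at most $(2L+1)^{2w}\le L^{6w}$ pairs $(A,B)$. For each pair, failure of (c) confines $\pi_p$ to two sectors of radius $\sqrt{2P}$ and angle $O(L^{-7w})$. These contain $O(PL^{-7w}+\sqrt P)$ lattice points. So the number of possible $p$, for given $m$, is
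$$
\ll\sum_{2\le L\le\exp\sqrt{\log2P}}\big(PL^{-w}+\sqrt P\,L^{6w}\big)\ll P\,2^{-w}.
$$
Apply \eqref{mult} to $n=mp$, and note that $\sum1/m\ll\log P$. The proportion of such $E$ is $O(2^{-w}\log^3P)$, which is summable over dyadic $P$. Thus (a), (b), (c) hold outside a set whose upper density tends to $0$ as $H\to\infty$.

It remains to deduce $I(H)$ for large $E$. Taking $t=E$ in (a) gives $W\le w_E$. Given $L\ge H$, put $y=\exp(\log^2L)$, and let $p_1<\dots<p_k$ be the prime factors $p>y$ of $E$. For a suitable Gaussian integer $\gamma$, accounting for $2$ and the primes $\equiv3\pmod4$, the set $\cE$ is the disjoint union of the blocks
$$
\gamma\,\omega_1\cdots\omega_k\,\cE_{E(y)},\qquad\omega_j\in\{\pi_{p_j},\bar\pi_{p_j}\}.
$$
They are symmetric and have size at most $w_y\le\log L$.

Consider a sum over $\cE_{E(y)p_1\cdots p_j}$ with coefficients bounded by $L$ and with some nonzero block sum. We claim that its modulus is at least $\prod_{i\le j}\sqrt{p_i}\,L^{-8w_E}$. For $j=0$, it is a nonzero Gaussian integer. For $j\ge1$, it has the form $A\pi_{p_j}+B\bar\pi_{p_j}$, the inductive hypothesis applies to $A$ or to $B$, and (c) gives the claim. Hence, when some block sum is nonzero,
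$$
\Big|\sum_{\xi\in\cE}c_\xi\xi\Big|\ge\lambda\,E(y)^{-1/2}L^{-8kw_E}.
$$
Since $\log E(y)\le w_y\log y\le(\log L)^3$ and $k\le\log\log E$, this is the required bound.
\end{proof}

For equidistribution we use mean values of multiplicative functions, as in \cite{EH}.

\begin{lemma}\label{L8}
Outside a set of energies of upper density $O(1/H)$, every $f$ with equal $|a_\xi|$ satisfies
$$
\sum_{k=1}^K|\hat\rho(k)|^2\le4HK(\log3K)^2/W\quad\text{for all }K\ge1.
$$
\end{lemma}

\begin{proof}
Here $\hat\rho(k)=0$ unless $4\mid k$. Put $g_k(E)=\frac W4|\hat\rho(4k)|^2$ on $\mathcal S$, and $g_k=0$ elsewhere. This function is multiplicative, satisfies the hypothesis of \eqref{HT}, and has $g_k(p)=1+\cos8k\theta_p$.

Consider the Hecke series $L_k(s)=\frac14\sum_{z\ne0}(z/|z|)^{8k}|z|^{-2s}$, summed over $\mathbb Z[i]$. Comparison with an integral gives
$$
\sum_{0<|z|^2\le t}(z/|z|)^{8k}\ll\min(t,k\sqrt t).
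$$
Hence $|L_k(s)|\ll\log3k$ for $1<s\le2$. From the Euler product,
$$
\sum_{p\le T}\frac{2\cos8k\theta_p}p=\log\Big|L_k\Big(1+\frac1{\log T}\Big)\Big|+O(1)\le\log\log3k+O(1).
$$
By \eqref{HT}, the mean of $g_k$ over $\mathcal S\cap[1,T]$ is $O(\sqrt{\log3k})$. Therefore $\sum_kg_k(E)/(k\log^23k)$ has bounded mean. It exceeds $H$ only for a proportion $O(1/H)$ of the energies, and the lemma follows.
\end{proof}

Lemma \ref{L8} provides $D(\Lambda)$ with $\Lambda=W/(4H\log^23W)$, once $W$ is large. Moreover $W\to\infty$ along a set of density one, which allows us to absorb the constant in Proposition \ref{P3}. Since $H$ is arbitrary in Lemmas \ref{L7} and \ref{L8}, we arrive at

\begin{theorem}\label{T1}
Let $\ve>0$. For almost all $E\in\mathcal S$, every eigenfunction \eqref{f} with equal $|a_\xi|$ satisfies
$$
|N_f-\bar\nu E|\le E\,W^{-5/8+\ve}.
$$
More generally, $\big|N_f(U)-\bar\nu E|U|\big|\le E|U|\,W^{-5/8+\ve}$ for every admissible $U$.
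\end{theorem}

For general coefficients, Parseval's identity applied to the distribution function of $\rho$ gives
$$
\sum_{k\ge1}\frac{|\hat\rho(k)|^2}{k^2}\le2\pi^2\Delta(f)^2.
$$
Thus $D(\Lambda)$ holds with $\Lambda=1/(5\Delta(f))$ whenever $\Delta(f)\le\frac15$, and the other case is trivial. Proposition \ref{P3} and Lemma \ref{L7} now give

\begin{theorem}\label{T2}
For every $\eta>0$, there is a set $\mathcal S_\eta\subset\mathcal S$ of lower density at least $1-\eta$ with the following property. For all $E\in\mathcal S_\eta$, all eigenfunctions \eqref{f}, all admissible $U$ and all $\ve>0$,
$$
\Big|\frac{N_f(U)}{E|U|}-\bar\nu\Big|\le C(\eta,\ve)\,\Delta(f)^{5/8-\ve}.
$$
\end{theorem}

\section{Further remarks}

We do not expect the exponent $\frac58$ to be optimal, and we have no lower bound for the error. The natural goal is $W^{-1+\ve}$. By \eqref{comp}, this is the accuracy reached for the smoothed count of domains of diameter at most $W^\ve/\lambda$, so the loss comes entirely from the large domains. Section 4 applies unchanged if the exponent $\frac34$ in Proposition \ref{P2} is replaced by any $a\in[0,1]$, and it then gives the error $W^{-1+a/2+\ve}$. The percolation model of Bogomolny and Schmit \cite{BS} suggests that $a=0$ is permissible. We have not proved this.

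Nor do we obtain a power saving at \emph{all} energies. The ensemble \eqref{F} depends on three real parameters, and is covered by $E^{O(1)}$ balls at the precision of Proposition \ref{P1}. On the other hand, $G$ has about $r$ independent degrees of freedom on $B_r$. One cannot therefore hope for such a coupling when $r$ is much larger than $\log E$, whereas $W$ may exceed every power of $\log E$. For those energies a different approach seems to be required.

\end{document}
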